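# The sharp volume entropy inequality under integral Ricci curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wei proved that a closed $n$-manifold of bounded diameter, whose Ricci curvature lies below $-(n-1)$ by a small amount $\delta$ in $L^p$-mean, $p>n/2$, has volume entropy $h\le n-1+c\sqrt\delta$. Under the same hypotheses we prove the exact bound $h^2\le (n-1)^2+(n-1)\delta$, with equality only in constant curvature. Up to a higher-order error, the $L^p$-mean can be replaced by the $L^1$-mean. We also prove a sharp growth bound for complete manifolds and a relative volume comparison with linear error.

## 1. Introduction

Manifolds are smooth, connected and without boundary. Throughout,
$$n\ge2,\qquad N=n-1,\qquad p>n/2,\qquad q=\min\{p,2\}>1 .$$
Let $\operatorname{ric}(x)$ be the smallest eigenvalue of the Ricci tensor, and put $\rho_H=(NH-\operatorname{ric})_+$. For a closed manifold $M$, write $\langle\phi\rangle=|M|^{-1}\int_M\phi\,dv$ and
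$$\bar k(H,p)=\langle\rho_H^p\rangle^{1/p},\qquad \bar k(H,1)=\langle\rho_H\rangle .$$
The volume entropy is $h(M)=\lim_{R\to\infty}R^{-1}\log|B_R|$, where $B_R$ is a ball in the universal cover.

### Known results

If $\operatorname{ric}\ge NH$ with $H<0$, Bishop's theorem gives $h\le N\sqrt{|H|}$. Ledrappier and Wang [LW] proved that equality then holds exactly when $M$ has constant curvature $H$.

Comparison theory for integral Ricci bounds goes back to Gallot [Ga] and Petersen–Wei [PW1]. Suppose that $\operatorname{diam}M\le d$ and that $\bar k(H,p)$ is small in terms of $n,p,H,d$. Aubry [Au] bounded $h(M)$, but his bound does not tend to $N\sqrt{|H|}$ as $\bar k(H,p)\to0$. Chen and Wei [CW, Theorem 1.4] proved
$$h(M)\le N\sqrt{|H|}+c(n,p,H,d)\,\bar k(H,p)^{1/2}. \tag{1.1}$$
Later, Chen [Ch] and Chen–Xu [CX] showed that almost maximal entropy forces $M$ to be close to a hyperbolic manifold. These works use (1.1), which is, to my knowledge, the best previously known bound.

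For $H=0$ the hypotheses already force $h=0$ [CW, remark after Corollary 1.6]. The case of interest is therefore $H<0$.

### New results

**Theorem A.** *Given $n\ge2$, $p>n/2$, $H<0$ and $d>0$, there are $\delta_0,C>0$ with the following property. If $M^n$ is closed, $\operatorname{diam}M\le d$ and $\bar k(H,p)\le\delta_0$, then*
$$\boxed{\,h(M)^2\le (n-1)^2|H|+(n-1)\,\bar k(H,p)\,}\tag{1.2}$$
*Equality holds if and only if $M$ has constant sectional curvature $K\le H$. Moreover,*
$$h(M)^2\le N^2|H|+N\,\bar k(H,1)+C\,\bar k(H,p)^{q-1}\big(\bar k(H,p)-\bar k(H,1)\big). \tag{1.3}$$

Inequality (1.2) is Bishop's bound with $\sup\rho_H$ replaced by the $L^p$-mean, at no loss. It implies
$$h(M)\le N\sqrt{|H|}+\frac{\bar k(H,p)}{2\sqrt{|H|}} .$$
So the exponent $1/2$ in (1.1) becomes $1$, and the constant becomes sharp and independent of $n$, $p$ and $d$. The last term of (1.3) is at most $C\bar k(H,p)^2$ when $p\ge2$, which is automatic for $n\ge4$. Section 7 shows that neither the diameter bound nor the smallness hypothesis can be dropped.

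For a complete manifold with base point $o$, put
$$V(R)=|B_R(o)|,\qquad \bar k_o(R)=\Big(\frac1{V(R)}\int_{B_R(o)}\rho_H^p\,dv\Big)^{1/p}.$$

**Theorem B.** *Let $X^n$ be complete, $H\le0$, and $k_\infty=\limsup_{R\to\infty}\bar k_o(R)<\infty$. Assume either (a) $p\ge n-1$, or (b) $k_\infty<\varepsilon|H|$, where $\varepsilon=\varepsilon(n,p)>0$ is a suitable constant. Then*
$$\limsup_{R\to\infty}\frac{\log V(R)}R\le\sqrt{N^2|H|+Nk_\infty}.$$

Case (a) needs no smallness assumption. Hyperbolic spaces of curvature $K\le H$ give equality. The corresponding bound from [CW, Theorem 1.1] is $N\sqrt{|H|}+c(n,p)\sqrt{k_\infty}$.

Finally, let $V_H(R)$ be the ball volume in the model space of curvature $H$. Put $T(R)=|H|^{-1/2}\tanh(|H|^{1/2}R)$, with $T(R)=R$ if $H=0$.

**Theorem C.** *For every complete $X^n$, every $H\le0$ and almost every $R>0$,*
$$\frac{d}{dR}\log\frac{V(R)}{V_H(R)}\le A\,T(R)\,\bar k_o(R),\qquad A=\frac1{2p-N}\Big(p+\frac{(N-p)_+(2p-1)}{2p-n}\Big). \tag{1.4}$$
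*If $H<0$ and $\sup_x\bar k_x(1)\le\delta\le\delta_0(n,p,H)$, then for $R\ge r\ge1$ and some $C=C(n,p,H)$,*
$$\frac{V(R)}{V_H(R)}\le e^{C\delta(R-r)}\frac{V(r)}{V_H(r)},\qquad V(R)\le(1+C\delta)e^{C\delta(R-1)}V_H(R). \tag{1.5}$$

Theorem 1.2 of [CW] has $\sqrt\delta$ in place of $\delta$ in (1.5).

### Method

Multiplying the Riccati inequality by a function of the mean curvature is the method of [Ga, PW1]. We choose the function so that curvature enters with its exact first-order coefficient, and we keep a coercive remainder.

We integrate against the Patterson–Sullivan weights $e^{-sr}$, $s\downarrow h$, which also underlie [LW]. The remainder controls how far these weights are from equidistributing on $M$. The errors that are left are absorbed by the gap $\bar k(H,p)-\bar k(H,1)$ in Jensen's inequality.

Besides (1.1) and the rigidity theorem of [LW], Theorem A uses one external result. It follows from Gallot's isoperimetric inequality [Ga, Theorem 3] and Cheeger's inequality.

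**(G)** *Given $n$, $p>n/2$ and $d$, there are $\delta_*,\lambda_*>0$ such that every closed $M^n$ with $\operatorname{diam}M\le d$ and $\bar k(-1,p)\le\delta_*$ has first nonzero Laplace eigenvalue $\lambda_1\ge\lambda_*$.*

## 2. A weighted Riccati inequality

Define $\Theta(t)=t^2$ for $|t|\le1$ and $\Theta(t)=|t|^p$ for $|t|\ge1$. The ratio $\Theta(t)/|t|^q$ is nondecreasing in $|t|$, and $\Theta(2t)\le2^{\max\{p,2\}}\Theta(t)$. Hence
$$\Theta(\eta t)\le\eta^q\Theta(t)\quad(0\le\eta\le1),\qquad \Theta(t_1+t_2)\le C_p\big(\Theta(t_1)+\Theta(t_2)\big). \tag{2.1}$$
We also have
$$\Theta(y-1)\le C_p\Big(\frac{y^p-1}{p}-(y-1)\Big)\qquad(y\ge0). \tag{2.2}$$
Indeed, the bracket is positive for $y\neq1$. It is asymptotic to $(p-1)(y-1)^2/2$ as $y\to1$ and to $y^p/p$ as $y\to\infty$.

Let $X$ be complete and $r=d(o,\cdot)$. In polar coordinates write $dv=\mathcal A\,dr\,d\theta$ for $0<r<\ell(\theta)$, where $\ell$ is the cut distance. Primes on functions along rays denote radial derivatives. The mean curvature $m=\mathcal A'/\mathcal A$ satisfies
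$$m'+m^2/N\le-\operatorname{ric}.$$
As $r\to0$, we have $m=N/r+O(r)$ and $\mathcal A\sim r^N$.

Fix $s>0$ and a continuous function $\tau\ge-1$ such that
$$\operatorname{ric}\ge-\frac{s^2}{N}(1+\tau). \tag{2.3}$$
Set $u=m/s-1$ and $J=e^{-sr}\mathcal A$. Then
$$J'=suJ,\qquad u'\le\frac sN(\tau-2u-u^2). \tag{2.4}$$
Fix $0<r_0<\operatorname{inj}(o)$ and put $w=u\,\mathbf 1_{\{r\ge r_0\}}$.

**Lemma 1.** *There are constants $c_0,c_1,C_1>0$ and a function $Q$ on $\mathbb R$, depending only on $n,p$, with*
$$Q(0)=0,\qquad Q(t)\ge c_1\min\{t^2,|t|\}, \tag{2.5}$$
*such that the following holds for $r_0<R<\infty$. The functions $u$ and $Q(w)$ are integrable against $e^{-sr}dv$ on $B_R$. For every bounded Lipschitz function $\phi\ge0$,*
$$\int_{B_R}(\partial_r\phi+su\phi)\,e^{-sr}dv\ge0. \tag{2.6}$$
*Furthermore,*
$$0\le\int_{B_R}\Big(\tfrac12Q(w)+c_0u\Big)e^{-sr}dv\le\int_{B_R}\big(\tau+C_1\Theta(\tau)\big)e^{-sr}dv+E. \tag{2.7}$$
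*Here $E$ is independent of $R$. For fixed $X,o,r_0,\tau$, it stays bounded when $s$ stays in a compact subset of $(0,\infty)$.*

*If $\tau$ is bounded and $\int_Xe^{-sr}dv<\infty$, these statements also hold for $R=\infty$.*

**Proof.** The usual Laplacian comparison gives $u_+\le C(1+1/r)$ on $B_R$, with $C$ depending on $s$ and a lower Ricci bound there. Also $\int_0^t uJ\,dr=J(t)/s\ge0$ for $t<\ell(\theta)$. Hence
$$\int_{B_R}u_-e^{-sr}dv\le\int_{B_R}u_+e^{-sr}dv<\infty .$$
Integrating $(\phi J)'=(\phi'+su\phi)J$ along rays proves (2.6), because $\phi J$ is nonnegative and vanishes at $r=0$. The choice $\phi=1$, together with $Q\ge0$, gives the first inequality in (2.7).

Put
$$\nu=2p-1>N,\qquad \alpha=\frac N{2\nu}<\frac12,\qquad c_0=2(1-\alpha)^\nu .$$
For $t>-1$ define
$$G(t)=\frac{2(1+\alpha t)^\nu-c_0}{N},\qquad Q(t)=(1-2\alpha)\,t^2(1+\alpha t)^{\nu-1}.$$
For $t\le-1$ define $G(t)=0$ and $Q(t)=c_0|t|$.

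Then (2.5) holds, and $G$ is nonnegative, nondecreasing and locally Lipschitz. We have $G'(t)=(1+\alpha t)^{\nu-1}$ for $t>-1$, and we set $G'(-1)=0$. Direct substitution in each of the two ranges gives
$$-G'(t)(2t+t^2)+NtG(t)=-Q(t)-c_0t. \tag{2.8}$$

We claim that, for all real $t$ and $z$,
$$|G'(t)-1|\,|z|\le\tfrac12Q(t)+C_1\Theta(z). \tag{2.9}$$
The constants in the following verification depend only on $n,p$.

* Suppose $|t|\le1$. Then $|G'(t)-1|\le C|t|$. If $|z|\le1$, use $C|t||z|\le\frac12c_1t^2+C'z^2$. If $|z|>1$, use $C|t||z|\le C|z|^p$.
* Suppose $|t|>1$. Then $Q(t)\ge c_1$ and $|G'(t)-1|\le CQ(t)^{1-1/p}\le C'Q(t)$. For $t>1$ this follows from $1\le G'(t)\le Ct^{2p-2}$ and $Q(t)\ge ct^{2p}$; for $t<-1$ it is immediate. If $|z|\le1/(2C')$, the left side of (2.9) is at most $Q(t)/2$. Otherwise Young's inequality bounds it by $Q(t)/2+C''|z|^p$, and in this range $|z|^p$ is at most a constant times $\Theta(z)$.

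Combining (2.4), (2.8) and (2.9), we obtain, almost everywhere on each ray,
$$\frac Ns\big(G(u)J\big)'\le\big(G'(u)\tau-Q(u)-c_0u\big)J\le\Big(\tau+C_1\Theta(\tau)-\tfrac12Q(u)-c_0u\Big)J .$$
Integrate from $r_0$ to $t<\min\{R,\ell(\theta)\}$, and discard the nonnegative value of $G(u)J$ at $t$. Let $t\uparrow\min\{R,\ell(\theta)\}$ and integrate in $\theta$. This proves that $Q(w)$ is integrable, and it gives (2.7) with
$$E=\frac Ns\int_{\partial B_{r_0}}G(u)+\int_{B_{r_0}}\big(c_0|u|+|\tau|\big)\,dv .$$

If $\tau$ is bounded, the bound on $u_+$ is global. If in addition $e^{-sr}$ is integrable, let $R\to\infty$, using monotone convergence for $Q(w)$ and dominated convergence for the other terms. ∎

## 3. Passing to the compact quotient

The next inequality holds on every closed manifold of positive entropy, with no smallness assumption.

**Proposition 2.** *Let $M^n$ be closed, with diameter $D$, first nonzero eigenvalue $\lambda_1$ and volume entropy $h>0$. Let $\tau\ge-1$ be a continuous function on $M$ with $\operatorname{ric}\ge-\frac{h^2}N(1+\tau)$. Then*
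$$0\le\langle\tau\rangle+C(n,p)\,e^{hD}\Big(1+\frac{h^2}{\lambda_1}\Big)^2\langle\Theta(\tau)\rangle .$$

**Proof.** Let $X$ be the universal cover, with deck group $\Gamma$ and base point $o$. We identify functions on $M$ with their lifts. For $s>h$, condition (2.3) holds and $Z(s)=\int_Xe^{-sr}dv$ is finite. So Lemma 1 applies with $R=\infty$.

*Step 1: $Z(s)\to\infty$ as $s\downarrow h$.* This is the classical submultiplicativity argument. The function $P(R)=\#\{\gamma:d(o,\gamma o)\le R\}$ has exponential growth rate $h$. Cut a minimizing geodesic from $o$ to $\gamma o$, and choose an orbit point within distance $D$ of the cutting point. This gives
$$P(R+S+2D)\le P(R+2D)\,P(S+2D).$$
Thus $P(jR+2D)\le P(R+2D)^j$ for all $j\ge1$, and so $P(R+2D)\ge e^{hR}$. Counting Dirichlet domains gives $|B_{R+3D}|\ge|M|e^{hR}$. Hence
$$Z(s)=s\int_0^\infty e^{-sR}|B_R|\,dR\to\infty .$$

From now on, $o(1)$ refers to $s\downarrow h$ with $M,\tau,r_0$ fixed, and $C$ depends only on $n,p$. Put
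$$d\mu=\frac{e^{-sr}dv}{Z(s)},\qquad \mathcal E=\frac12\int Q(w)\,d\mu+c_0\int u\,d\mu .$$
By Lemma 1 both terms of $\mathcal E$ are finite and nonnegative. By (2.7) and Step 1,
$$\mathcal E\le\int\big(\tau+C_1\Theta(\tau)\big)\,d\mu+o(1). \tag{3.1}$$

*Step 2: $\mathcal E$ controls the projection of $\mu$ to $M$.* Define a function on $M$ by
$$f(x)=\frac{|M|}{Z(s)}\sum_{\gamma\in\Gamma}e^{-sr(\gamma\tilde x)},$$
where $\tilde x$ is any lift of $x$. Then $\int\phi\,d\mu=\langle\phi f\rangle$ for bounded functions $\phi$ on $M$. In particular $\langle f\rangle=1$.

The triangle inequality gives $f(x)\le e^{s\,d(x,y)}f(y)$. So $f$ is Lipschitz, and with $L=e^{sD}$,
$$0<f\le L,\qquad |f-1|\le L .$$

The series for $f$ converges locally in $W^{1,\infty}$. Differentiate it termwise, unfold the integral to $X$, and apply (2.6) with $\phi=f$:
$$\langle|\nabla f|^2\rangle=-s\int\partial_rf\,d\mu\le s^2\int uf\,d\mu .$$
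Put $\sigma^2=\langle(f-1)^2\rangle$. Since $\int_{B_{r_0}}|u|\,d\mu=o(1)$, the Poincaré inequality gives
$$\sigma^2\le\frac{s^2}{\lambda_1}\Big(\int w(f-1)\,d\mu+\int u\,d\mu\Big)+o(1).$$
By (2.5), the Cauchy–Schwarz inequality and the bounds on $f$,
$$\int_{\{|w|\le1\}}|w||f-1|\,d\mu\le C\sqrt{L\mathcal E}\;\sigma,\qquad \int_{\{|w|>1\}}|w||f-1|\,d\mu\le CL\mathcal E .$$
Also $\int u\,d\mu\le\mathcal E/c_0$. With $\Lambda=1+s^2/\lambda_1$, it follows that
$$\sigma^2\le C\Lambda\big(\sqrt{L\mathcal E}\,\sigma+L\mathcal E\big)+o(1).$$
Absorbing the term linear in $\sigma$ gives
$$\sigma^2\le K_0\,\mathcal E+o(1),\qquad K_0=C_2\Lambda^2L, \tag{3.2}$$
where $C_2=C_2(n,p)\ge1$.

*Step 3: conclusion.* We have the pointwise bound
$$(f-1)\tau\le\frac{(f-1)^2}{K_0}+K_0\,\Theta(\tau).$$
Where $|\tau|\le1$ this is Young's inequality. Where $|\tau|>1$ it follows from $|f-1|\le L\le K_0$. Therefore (3.1) and (3.2) give
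$$
\begin{aligned}
\mathcal E&\le\langle\tau\rangle+\langle(f-1)\tau\rangle+C_1L\langle\Theta(\tau)\rangle+o(1)\\
&\le\langle\tau\rangle+\mathcal E+(K_0+C_1L)\langle\Theta(\tau)\rangle+o(1).
\end{aligned}
$$
Cancel $\mathcal E$ and let $s\downarrow h$. ∎

## 4. Proof of Theorem A

By scaling, assume $H=-1$. Write
$$\rho=\rho_{-1},\qquad \delta=\langle\rho^p\rangle^{1/p},\qquad \delta_1=\langle\rho\rangle\le\delta .$$
Take $\delta_0\le1$ small enough that (1.1) and (G) apply. Then $h$, $D$ and $1/\lambda_1$ are bounded in terms of $n,p,d$. Below, $C$ depends only on $n,p,d$ and is unaffected by decreasing $\delta_0$.

*Proof of (1.3).* Define $t$ by $h^2=N(N+t)$, and put $x=t-\delta_1$. We must show that
$$x\le C\delta^{q-1}(\delta-\delta_1). \tag{4.1}$$
We may assume $x>0$. By (1.1),
$$0<x\le t\le C\sqrt\delta .$$
In particular $\delta>0$, and $t\le1$ once $\delta_0$ is small.

Set $\tau=(\rho-t)/(N+t)$. Then $\frac{h^2}N(1+\tau)=N+\rho$, so Proposition 2 applies. Since $\langle\tau\rangle=-x/(N+t)$ and $|\tau|\le|\rho-t|$, it gives
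$$x\le C\langle\Theta(\rho-t)\rangle .$$
Write $\rho-t=(\rho-\delta)+(\delta-\delta_1)-x$. By (2.1),
$$x\le C\Big(\langle\Theta(\rho-\delta)\rangle+(\delta-\delta_1)^2+x^2\Big).$$
Because $x\le C\sqrt{\delta_0}$, the term $Cx^2$ is absorbed by the left side when $\delta_0$ is small. Because $\delta\le1$ and $q\le2$, we have $(\delta-\delta_1)^2\le\delta^{q-1}(\delta-\delta_1)$.

For the remaining term put $y=\rho/\delta$, so that $\langle y^p\rangle=1$. By (2.1) and (2.2),
$$\langle\Theta(\rho-\delta)\rangle\le\delta^q\langle\Theta(y-1)\rangle\le C_p\,\delta^q\big(1-\langle y\rangle\big)=C_p\,\delta^{q-1}(\delta-\delta_1).$$
This proves (4.1), and hence (1.3).

*Proof of (1.2).* Since $q>1$, we can decrease $\delta_0$ so that the constant in (4.1) satisfies $C\delta_0^{q-1}\le\frac12$. Then
$$h^2\le N^2+N\,\frac{\delta+\delta_1}{2}\le N^2+N\delta. \tag{4.2}$$

*Equality.* If $h^2=N^2+N\delta$, then (4.2) forces $\delta_1=\delta$. By strict convexity of $y\mapsto y^p$, the continuous function $\rho$ is identically $\delta$. Hence
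$$\operatorname{ric}\ge-(N+\delta)=-h^2/N$$
everywhere. By the Ledrappier–Wang theorem, $M$ has constant curvature $-h^2/N^2\le-1$.

Conversely, if $M$ has constant curvature $K\le-1$, then $\rho\equiv N(|K|-1)$ and $h^2=N^2|K|$. So equality holds in (1.2). ∎

## 5. Proof of Theorem B

Suppose the conclusion fails. Choose $\delta>k_\infty$ such that
$$s:=\sqrt{N^2|H|+N\delta}<\limsup_{R\to\infty}\frac{\log V(R)}R .$$
In case (b), also require $\delta<\varepsilon|H|$. The nondecreasing function $Z_R=\int_{B_R}e^{-sr}dv$ satisfies $Z_R\ge e^{-sR}V(R)$, so it tends to infinity.

Put
$$y=\rho_H/\delta,\qquad \eta=\frac{\delta}{N|H|+\delta}\in(0,1],\qquad \tau=\eta(y-1).$$
Then $\tau\ge-1$ and (2.3) holds.

Since $\delta>k_\infty$, there is $\beta>0$ such that $F(t)=\int_{B_t}(y^p-1+\beta)\,dv$ is nonpositive for large $t$. Thus $F\le F_0$ for some constant $F_0\ge0$, and
$$\int_{B_R}(y^p-1+\beta)e^{-sr}dv=e^{-sR}F(R)+s\int_0^Re^{-st}F(t)\,dt\le F_0 .$$
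Consequently
$$I_R:=\int_{B_R}(y^p-1)e^{-sr}dv\le F_0-\beta Z_R\longrightarrow-\infty .$$
We obtain a contradiction by showing that $I_R$ is bounded below.

*Case (a).* Let $a=(1+u)_+$. Where $a>0$, (2.4) and Young's inequality give
$$(a^NJ)'\le s\big(a^{N-1}(1+\tau)-a^N\big)J\le\frac sN\big((1+\tau)^N-a^N\big)J .$$
The resulting bound also holds almost everywhere on $\{a=0\}$, where the left side vanishes.

We have $a^N\ge1+N(a-1)\ge1+Nu$ and $J'=suJ$. Therefore
$$\big((1+a^N)J\big)'\le s\,\frac{(1+\tau)^N-1}{N}\,J\le s\eta\,\frac{y^N-1}{N}\,J\le s\eta\,\frac{y^p-1}{p}\,J .$$
The second inequality uses convexity and $1+\tau=(1-\eta)+\eta y$. The third uses $p\ge N$.

The function $(1+a^N)J$ is nonnegative and tends to $(N/s)^N$ as $r\to0$. Integrating along rays gives
$$\frac{s\eta}{p}\,I_R\ge-(N/s)^N\,|S^{N}| .$$

*Case (b).* Here $\eta<\varepsilon$. Choose $\varepsilon(n,p)$ so that $C_1C_p\varepsilon^{q-1}\le1$. By (2.1) and (2.2),
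$$\tau+C_1\Theta(\tau)\le\eta\big(y-1+C_1\eta^{q-1}\Theta(y-1)\big)\le\eta\,\frac{y^p-1}p .$$
So (2.7) gives $\frac\eta pI_R\ge-E$. ∎

## 6. Proof of Theorem C

Let $m_H=N/T(r)$ be the model mean curvature, and put $\psi=(m-m_H)_+$. As in [PW1], the Riccati inequality gives
$$\psi'+\frac{\psi^2}N+\frac{2\psi}{T}\le\rho_H\quad\text{a.e.},\qquad \psi(0)=0 .$$
In particular $\psi$ is bounded on $B_R$. For $b\ge p$ it follows that
$$(\psi^b\mathcal A)'\le\Big(b\psi^{b-1}\rho_H-\frac{b-N}{N}\psi^{b+1}-\frac{2b-N}{T}\psi^b\Big)\mathcal A .$$
Integrate along rays. Since $2b>N$ and $T$ is increasing,
$$\frac{2b-N}{T(R)}\int_{B_R}\psi^b+\frac{b-N}N\int_{B_R}\psi^{b+1}\le b\int_{B_R}\psi^{b-1}\rho_H. \tag{6.1}$$

Let $\|\cdot\|$ be the norm of $L^p(B_R)$. With $b=2p-1$, (6.1) and Hölder's inequality give the Petersen–Wei estimate
$$\|\psi^2\|\le\frac{N(2p-1)}{2p-n}\,\|\rho_H\| .$$
With $b=p$ they give
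$$\frac{2p-N}{T(R)}\,\|\psi\|\le p\,\|\rho_H\|+\frac{(N-p)_+}{N}\,\|\psi^2\| .$$
Combining the two yields the linear Laplacian comparison
$$\|\psi\|\le A\,T(R)\,\|\rho_H\|. \tag{6.2}$$

The next step is a form of [CW, Lemma 2.1]. Let $\phi=V_H/V_H'$. Since $m_H$ is decreasing,
$$m_H(r)V_H(r)\le\int_0^rm_HV_H'\,dt=V_H'(r).$$
Hence $\phi'=1-m_H\phi\ge0$, and $(\phi\mathcal A)'\le(1+\phi(R)\psi)\mathcal A$ on $B_R$. Integration gives
$$\phi(R)V'(R)\le V(R)+\phi(R)\int_{B_R}\psi$$
for almost every $R$. Divide by $\phi(R)V(R)$, and apply Hölder's inequality and (6.2). This proves (1.4).

Now let $H<0$, so that $T\le|H|^{-1/2}$. We use the packing lemma of [PW2], stated in [CW, Lemma 2.4]: if $\sup_x\bar k_x(1)\le\delta\le\delta_0(n,p,H)$, then $\bar k_o(t)\le C(n,p,H)\,\delta$ for all $t\ge1$. Integrating (1.4) then gives the first inequality in (1.5).

For the second, put $W=(V/V_H)^{1/p}$. By (1.4), for $0<r<R$,
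$$W(R)-W(r)\le\frac Ap\Big(\int_r^RT(t)\,V_H(t)^{-1/p}\,dt\Big)\|\rho_H\|_{L^p(B_R)} .$$
The integral converges at $0$ because $p>n/2$. Taking $R=1$ and $r\to0$ gives $W(1)-1\le C\delta\,W(1)$. So $V(1)\le(1+C\delta)V_H(1)$ for small $\delta_0$. Combine this with the first inequality at $r=1$. ∎

## 7. Sharpness

**The bounds are attained.** Suppose $d$ is at least the diameter of some closed $n$-manifold of constant curvature $H$. Shrinking its metric gives equality in (1.2) for every value of $\bar k(H,p)\in[0,\delta_0]$. So the right side of (1.2) cannot be lowered at any of these values. Likewise, hyperbolic spaces of curvature $H-\delta/N$ show that the linear order in $\delta$ in (1.5) is optimal.

**Both hypotheses of Theorem A are needed.** Remove a small ball from a closed hyperbolic manifold $Y$. Give the remainder a fixed metric that is a round cylinder near the boundary. Attach a round cylinder of length $j$ and a fixed cap. This produces Riemannian manifolds $M_j$ diffeomorphic to $Y$.

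The group $\pi_1(Y)$ has exponential growth and is generated by fixed loops in the first piece. Hence $h(M_j)\ge h_0>0$ for all $j$. After one fixed rescaling we may assume $h_0>N\sqrt{|H|}$.

The cylinder has $\operatorname{ric}\ge0$, and $|M_j|\to\infty$. Therefore $\bar k(H,p)\le\bar k(0,p)\to0$. So (1.2) fails without a diameter bound.

Now rescale each $M_j$ to have diameter $d$. Then $h\to\infty$, while $\bar k(H,p)/h^2\le\bar k(0,p)/h^2\to0$ by scale invariance of the last ratio. So (1.2) also fails without the smallness hypothesis.

**The remainder in (1.3) is needed in general.** Let $n=2$ and $H=-1$, and let $g_0$ be a hyperbolic metric on a closed surface. Katok [Ka] proved that every negatively curved metric $e^{2\omega}g_0$ has entropy at least $\langle e^\omega\rangle_0^{-1}$, where $\langle\cdot\rangle_0$ is the $g_0$-mean.

Take a smooth $\varphi\not\equiv0$ with $\langle\varphi\rangle_0=0$, and let $\omega=\epsilon(\varphi-b)$. Fix the constant $b$ so large that the curvature $-e^{-2\omega}(1+\Delta_0\omega)$ is at most $-1$ for small $\epsilon>0$. Then $\bar k(-1,p)=O(\epsilon)$, and the Gauss–Bonnet theorem gives $1+\bar k(-1,1)=\langle e^{2\omega}\rangle_0^{-1}$. Hence
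$$h^2-1-\bar k(-1,1)\ge\langle e^\omega\rangle_0^{-2}-\langle e^{2\omega}\rangle_0^{-1}=\epsilon^2\langle\varphi^2\rangle_0+O(\epsilon^3).$$
For surfaces, therefore, (1.2) fails at the endpoint $p=n/2=1$, and the quadratic order of the remainder in (1.3) is optimal when $p\ge2$. I do not claim that the order of this remainder is optimal in the other cases.
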